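\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ch}{ch}

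\begin{document}

\title[Ulrich bundles from skew lines]{Stable Ulrich bundles on cubic threefolds from skew lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Lahoz, Macr\`i and Stellari: on every smooth cubic threefold, the moduli space of stable Ulrich bundles of rank $r\geq 2$ is non-empty and smooth of dimension $r^2+1$.
The bundles are obtained, in the same way for all ranks, by deforming the direct sum of the ideal sheaves of $r$ disjoint lines in a direction that permutes the summands cyclically.
Both the Ulrich property and stability are detected at first order.
\end{abstract}

\maketitle

\section*{Introduction}

Stable Ulrich bundles of high rank are usually built in two stages.
One first finds bundles of small rank by a geometric construction, and then raises the rank through extensions and dimension counts.
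On a cubic threefold, both stages can be replaced by a single deformation of a direct sum of rank one sheaves.

\subsection*{Ulrich bundles and lines}

Let $Y\subset\PP^4$ be a smooth complex cubic threefold.
In the normalization of \cite{LMS}, a bundle $E$ on $Y$ is \emph{Ulrich} precisely when $E$, $E(-1)$ and $E(-2)$ have no cohomology.
The ideal sheaf $\I_l$ of a line $l\subset Y$ satisfies all these vanishings except two: the spaces $H^2(\I_l(-2))$ and $H^3(\I_l(-2))$ are one-dimensional.

If $m$ is a line disjoint from $l$, the generator of $\Ext^1(\I_l,\I_m)$ maps $H^2(\I_l(-2))$ isomorphically onto $H^3(\I_m(-2))$.
So we order $r$ disjoint lines cyclically, and deform the sum of their ideal sheaves along the classes joining each line to the next.
The unwanted $H^2$ of each summand cancels the unwanted $H^3$ of its successor, and the deformed sheaf is Ulrich.
No non-empty proper set of summands is closed under taking successors, and the deformed sheaf is stable.

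\subsection*{Results}

Our aim is to prove the following statement, which is \cite[Thm.~B]{LMS}.

\begin{thmInt}[Lahoz--Macr\`i--Stellari]\label{thm:main}
On every smooth cubic threefold $Y$ and for every $r\geq2$, the stable Ulrich bundles of rank $r$ form a non-empty smooth moduli space of dimension $r^2+1$.
\end{thmInt}

The difficult part is non-emptiness, and we obtain it in a more precise form.

\begin{thmInt}\label{thm:family}
Let $l_1,\ldots,l_r\subset Y$ be any pairwise disjoint lines, with $r\geq2$.
There are a smooth connected pointed curve $(T,0)$ and a flat family $(E_s)_{s\in T}$ of coherent sheaves on $Y$ such that $E_0\cong\I_{l_1}\oplus\cdots\oplus\I_{l_r}$, while $E_s$ is a stable Ulrich bundle for all $s\neq0$.
\end{thmInt}

The proof uses Serre duality, semicontinuity and textbook properties of Quot schemes.
The only curves on $Y$ that we need to find are lines.

\subsection*{Related works}

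Casanellas and Hartshorne \cite{CH} proved Theorem \ref{thm:main} for a general cubic.
Their bundles of rank $3$ come from a curve of degree $12$ and genus $10$, found by Gei{\ss} and Schreyer with a computer, and higher ranks are reached by extensions and a dimension count.
Lahoz, Macr\`i and Stellari \cite{LMS} treated all smooth cubics.
They obtain ranks $2$ and $3$ from moduli spaces of modules over a sheaf of Clifford algebras on $\PP^2$, and then argue as in \cite{CH}.
Their description of those auxiliary spaces \cite[Thm.~A]{LMS} is neither used nor reproved here.
Ciliberto, Flamini and Knutsen \cite{CFK} later gave a proof without derived categories, which also covers the other Del Pezzo threefolds of index two.
It is an induction on the rank, starting from Beauville's rank $2$ bundles \cite{Be}, which come from smoothing a reducible elliptic curve and applying the Serre correspondence.
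The argument below needs no base case, no induction on the rank, no Serre correspondence and no dimension estimate for loci of non-stable or non-Ulrich sheaves.
Irreducibility of the moduli space, which we do not discuss, is due to Feyzbakhsh and Pertusi \cite{FP}.

The idea of deforming sheaves assembled from ideal sheaves of lines is not new.
In rank $2$, such sheaves lie in the boundary of the moduli space described by Druel \cite{Dr}, and their smoothing is reviewed by Faenzi and Kim \cite[Introduction]{FK}.
Extensions of the corresponding Clifford modules are deformed in \cite[Sects.~2.4 and 2.5]{LMS}; compare also the inductive construction in \cite[Sect.~4]{CFK}.
Our contribution is to start from the split sheaf and prescribe a cyclic tangent direction, so that both required properties can be checked at first order.
This choice is suggested by the local description of moduli of sheaves through Ext-quivers (see, e.g., \cite{To}), in which an oriented cycle gives a simple representation.
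Killing cohomology by cup product with a tangent vector is the mechanism behind the derivative complex of Green and Lazarsfeld \cite{GL}.
No result of these last two papers is needed.
The smoothness and the dimension are obtained essentially as in \cite{CH} and \cite[Lemma~4.1]{CFK}.

\subsection*{Plan of the paper}

Section \ref{sec:prelim} lists the general facts that we quote and computes some Ext groups.
Section \ref{sec:proofs} proves Theorem \ref{thm:family} and deduces Theorem \ref{thm:main}.

\subsection*{Notation}

The ground field is $\CC$, sheaves are coherent, and points are closed unless called generic.
The threefold $Y\subset\PP^4$ is a smooth cubic, so $\omega_Y\cong\OO_Y(-2)$.
Cohomology and Ext groups are taken on $Y$ unless another space is shown.
The word (semi)stable refers to Gieseker (semi)stability for $\OO_Y(1)$.
We put $p(n):=\frac12n(n+1)(n+2)$, and $\CC[\eps]$ is the ring of dual numbers.

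\section{Ulrich bundles and ideal sheaves of lines}\label{sec:prelim}

This section first states the standard results on which we rely.
It then establishes the two facts about Ext groups that drive the construction, Lemmas \ref{lem:arrow} and \ref{lem:ext2}.

\subsection{Ulrich bundles}\label{subsec:Ulrich}

We adopt the normalization of \cite{LMS}.
In the other references, it is $E(1)$ that is called Ulrich.

\begin{defn}\label{def:Ulrich}
A sheaf $E$ of rank $r>0$ on $Y$ is an \emph{Ulrich bundle} if it satisfies the following equivalent conditions:
\begin{itemize}
\item[(a)] $E$ is locally free, $H^1(E(n))=H^2(E(n))=0$ for all $n$, and the graded module $\bigoplus_nH^0(E(n))$ has $3r$ minimal generators, all of degree $1$;
\item[(b)] $H^i(E(-j))=0$ for all $i$ and for $j=0,1,2$;
\item[(c)] there is an exact sequence $0\to\OO_{\PP^4}(-2)^{\oplus3r}\to\OO_{\PP^4}(-1)^{\oplus3r}\to E\to0$.
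\end{itemize}
\end{defn}

For the equivalence, see \cite[Prop.~2.1]{ES} and \cite[Sect.~2]{CH}.
Local freeness need not be assumed in (b) or (c), as it follows from (c) by the Auslander--Buchsbaum formula.
By (b), the Hilbert polynomial of $E$ is $rp$.

\subsection{Families of sheaves}\label{subsec:families}

A flat deformation $\F$ of a sheaf $F$ over $\CC[\eps]$ gives an extension of $\OO_Y$-modules
\[
0\to F\xrightarrow{\ \eps\ }\F\to F\to0.
\]
Its class in $\Ext^1(F,F)$ is the \emph{Kodaira--Spencer class} of $\F$.
Base change by $\eps\mapsto c\eps$ multiplies this class by $c$.
We use the following facts from \cite{HL}.

\begin{itemize}
\item[(F1)] For a sheaf $\E$ on $Y\times T$, the relative Quot scheme of quotients of $\E$ with a fixed Hilbert polynomial is projective over $T$ \cite[Thm.~2.2.4]{HL}.
\item[(F2)] Let $0\to K\to V\to F\to0$ be exact on $Y$.
The tangent space to $\Quot(V)$ at this quotient is $\Hom(K,F)$, and $\Quot(V)$ is smooth there if $\Ext^1(K,F)=0$ \cite[Props.~2.2.7 and 2.2.8]{HL}.
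By the construction of this identification, the connecting map $\Hom(K,F)\to\Ext^1(F,F)$ sends a tangent vector to the Kodaira--Spencer class of the deformed quotient, up to sign.
\item[(F3)] Semistability is open in flat families \cite[Prop.~2.3.1]{HL}.
\item[(F4)] At a stable sheaf $E$ with $\Ext^2(E,E)=0$, the moduli space of stable sheaves is smooth of dimension $\dim\Ext^1(E,E)$ \cite[Cor.~4.5.2]{HL}.
\end{itemize}

\subsection{Ideal sheaves of lines}\label{subsec:lines}

It is classical that $Y$ contains no plane and that its lines are parametrized by a surface \cite[Sect.~7]{CG}.
A line meeting a given line $l$, and distinct from it, is a component of a singular fibre of the conic bundle $\Bl_lY\to\PP^2$.
By generic smoothness, such lines form a family of dimension at most one.
Hence $Y$ contains $r$ pairwise disjoint lines, for every $r$.

The sequence $0\to\I_l\to\OO_Y\to\OO_l\to0$ shows that $\I_l$ and $\I_l(-1)$ have no cohomology, that $H^1(\I_l(1))=0$, and that
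\begin{equation}\label{eqn:coh}
H^i(\I_l(-2))\cong
\begin{cases}
0&\text{if }i=0,1,\\
H^1(\OO_l(-2))\cong\CC&\text{if }i=2,\\
H^3(\omega_Y)\cong\CC&\text{if }i=3.
\end{cases}
\end{equation}
In particular, the Hilbert polynomial of $\I_l$ vanishes at $0,-1,-2$, so it equals $p$.

\begin{lem}\label{lem:arrow}
Let $l,m\subset Y$ be disjoint lines.
Then $\Ext^1(\I_l,\I_m)\cong\CC$, and $\Ext^i(\I_l,\I_m)=0$ for $i\neq1$.
A non-zero class in $\Ext^1(\I_l,\I_m)$ induces an isomorphism
\[
H^2(\I_l(-2))\xrightarrow{\ \sim\ }H^3(\I_m(-2)).
\]
\end{lem}

\begin{proof}
Apply $\Hom(\I_l,-)$ to $0\to\I_m\to\OO_Y\to\OO_m\to0$.
By Serre duality and \eqref{eqn:coh}, the space $\Ext^i(\I_l,\OO_Y)\cong H^{3-i}(\I_l(-2))^\vee$ is $\CC$ for $i=0,1$ and zero otherwise.
Since $\I_l=\OO_Y$ near $m$, the space $\Ext^i(\I_l,\OO_m)\cong H^i(\OO_m)$ is $\CC$ for $i=0$ and zero otherwise.
The inclusion $\I_l\subset\OO_Y$ does not vanish along $m$, so $\Hom(\I_l,\OO_Y)\to\Hom(\I_l,\OO_m)$ is bijective.
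This gives the vanishing for $i\neq1$ and an isomorphism $\Ext^1(\I_l,\I_m)\to\Ext^1(\I_l,\OO_Y)$.

For a non-zero class, the composition $H^2(\I_l(-2))\to H^3(\I_m(-2))\to H^3(\omega_Y)$ is therefore the Serre pairing with a non-zero element of $\Ext^1(\I_l,\OO_Y)$.
So the first arrow is a non-zero map between one-dimensional spaces.
\end{proof}

\begin{lem}\label{lem:ext2}
Suppose that each of $E$ and $F$ is either an Ulrich bundle or the ideal sheaf of a line.
Then $\Ext^i(E,F)=0$ for $i\geq2$.
\end{lem}

\begin{proof}
There is an exact sequence
\[
0\to N\to\OO_Y(-1)^{\oplus a}\to F\to0
\]
in which global sections generate $N(2)$ at the generic point of $Y$.
If $F$ is Ulrich, restrict the presentation in Definition \ref{def:Ulrich}(c) to $Y$.
If $F=\I_l$, take the three linear forms defining $l$; their Koszul relations generate $N(2)$ away from $l$.

As $H^0(E)=0$, a morphism $N(2)\to E$ kills all global sections, so it vanishes generically.
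Since $E$ is torsion-free, we get $\Hom(N(2),E)=0$.
Moreover, $\Ext^i(E,\OO_Y(-1))\cong H^{3-i}(E(-1))^\vee=0$ for all $i$.
Thus
\[
\Ext^i(E,F)\cong\Ext^{i+1}(E,N)\cong\Ext^{2-i}(N(2),E)^\vee,
\]
and the last group is zero for $i\geq2$.
\end{proof}

\section{The cyclic deformation}\label{sec:proofs}

In this section we fix the tangent direction, integrate it to a family over a curve, and show that the nearby members are Ulrich and stable.
We return to the moduli space in Section \ref{subsec:moduli}.

\subsection{The setting}\label{subsec:setting}

Fix $r\geq2$ pairwise disjoint lines $l_i\subset Y$, indexed by $i\in\ZZ/r\ZZ$, and write $\I_i:=\I_{l_i}$.
Because $r\geq2$, the lines $l_i$ and $l_{i+1}$ are disjoint, so Lemma \ref{lem:arrow} provides classes $0\neq\xi_i\in\Ext^1(\I_i,\I_{i+1})$.
Set
\[
E_0:=\bigoplus_i\I_i,\qquad \xi:=\sum_i\xi_i\in\Ext^1(E_0,E_0).
\]
We need two properties of this pair.

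\begin{lem}\label{lem:cyclic}
{\rm (i)} The map $H^2(E_0(-2))\to H^3(E_0(-2))$ induced by $\xi$ is an isomorphism.

{\rm (ii)} Let $0\to K\xrightarrow{\iota}E_0\xrightarrow{q}F\to0$ be exact, where $F$ has Hilbert polynomial $kp$ with $0<k<r$.
Then $\Hom(K,F)=0$, and $q\circ\xi\circ\iota\neq0$ in $\Ext^1(K,F)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:arrow}, the map in (i) sends the $i$-th summand isomorphically onto the $(i+1)$-st.
This proves (i).

In (ii), the sheaf $K$ has rank $r-k$.
Choose a set $J$ of $r-k$ indices such that the projection $K\to\bigoplus_{i\in J}\I_i$ is an isomorphism at the generic point.
This projection is injective, since $K$ is torsion-free.
It is then bijective, since both sides have Hilbert polynomial $(r-k)p$.
As $\Hom(\I_i,\I_j)=0$ for $i\neq j$, the projections of $K$ to the other summands vanish.
Hence
\[
K=\bigoplus_{i\in J}\I_i,\qquad F\cong\bigoplus_{j\notin J}\I_j,
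\]
and $\Hom(K,F)=0$.
The subset $J\subset\ZZ/r\ZZ$ is non-empty and proper, so some $i\in J$ has $i+1\notin J$.
Then $\xi_i$ is a non-zero component of $q\circ\xi\circ\iota$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:family}}\label{subsec:proof}

There are three steps.
To \emph{shrink} $T$ means to replace it by an affine open neighbourhood of $0$.

\bigskip

\noindent{\bf Step 1:} {\em A family tangent to $\xi$.}
Each $\I_i$ is generated by three linear forms, so there is an exact sequence
\[
0\to N\to V\to E_0\to0,\qquad V:=\OO_Y(-1)^{\oplus3r}.
\]
We have $\Ext^1(V,E_0)=H^1(E_0(1))^{\oplus3r}=0$, and $\Ext^2(E_0,E_0)=0$ by Lemma \ref{lem:ext2}.
Applying $\Hom(-,E_0)$, we find that $\Hom(N,E_0)\to\Ext^1(E_0,E_0)$ is surjective and that $\Ext^1(N,E_0)=0$.
By (F2), the scheme $\Quot(V)$ is smooth at $[V\to E_0]$ and has a tangent vector there with Kodaira--Spencer class $\xi$.

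Choose a smooth connected affine curve $T=\Spec A$ in $\Quot(V)$ that passes through this point, now called $0$, and is tangent to this vector.
Let $\E$ be the universal quotient on $Y\times T$, with fibres $E_s$.
After shrinking $T$, the ideal of $0$ has a generator $t\in A$, which we scale so that the extension
\begin{equation}\label{eqn:KS}
0\to E_0\xrightarrow{\ t\ }\E/t^2\E\to E_0\to0
\end{equation}
has class $\xi$.
Every $E_s$ has Hilbert polynomial $rp$.

\bigskip

\noindent{\bf Step 2:} {\em The nearby sheaves are Ulrich.}
By semicontinuity and Section \ref{subsec:lines}, we can shrink $T$ so that, for all $s$, the sheaves $E_s$ and $E_s(-1)$ have no cohomology and $H^0(E_s(-2))=H^1(E_s(-2))=0$.
Since $\chi(E_s(-2))=0$, condition (b) of Definition \ref{def:Ulrich} holds for $E_s$ as soon as $H^3(E_s(-2))=0$.

Consider the finitely generated $A$-module $M:=H^3(Y\times T,\E(-2))$.
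As $Y\times T$ is covered by four affine open sets, $H^3(Y\times T,-)$ is right exact on coherent sheaves.
Therefore
\begin{equation}\label{eqn:basechange}
M/\mathfrak{a}M\cong H^3\big(Y\times T,(\E/\mathfrak{a}\E)(-2)\big)\qquad\text{for every ideal }\mathfrak{a}\subset A.
\end{equation}
So the cohomology sequence of \eqref{eqn:KS}, twisted by $\OO_Y(-2)$, ends with
\[
H^2(E_0(-2))\xrightarrow{\ \xi\ }H^3(E_0(-2))\to M/t^2M\to M/tM\to0.
\]
The first arrow is surjective by Lemma \ref{lem:cyclic}(i), whence $tM=t^2M$.
Nakayama's lemma, applied to $tM$, gives $a\in A$ with $(1-at)\,tM=0$.
After removing the zeros of $1-at$ from $T$, the module $M$ is supported at $0$.
By \eqref{eqn:basechange}, we get $H^3(E_s(-2))=0$ for $s\neq0$.
Thus $E_s$ is an Ulrich bundle for all $s\neq0$.

\bigskip

\noindent{\bf Step 3:} {\em The nearby sheaves are stable.}
The sheaf $E_0$ is semistable, being a direct sum of torsion-free sheaves of rank one with the same Hilbert polynomial.
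By (F3), we can shrink $T$ so that every $E_s$ is semistable.
If $E_s$ is not stable, it then has a quotient with Hilbert polynomial $kp$, for some integer $0<k<r$.
Let $\pi\colon R\to T$ be the disjoint union of the relative Quot schemes of $\E$ for these $r-1$ polynomials.
It is proper by (F1).

We claim that the Zariski tangent space of $R$ is zero at every point over $0$.
Such a point is a quotient $q\colon E_0\to F$, with kernel $\iota\colon K\to E_0$, as in Lemma \ref{lem:cyclic}(ii).
Let $v\colon\Spec\CC[\eps]\to R$ be a tangent vector at it, and write $(\pi\circ v)^*t=c\eps$ with $c\in\CC$.
The pull-back $\E_v$ of $\E$ along $\pi\circ v$ has Kodaira--Spencer class $c\xi$.
The vector $v$ is a quotient $\E_v\to\F$ that is flat over $\CC[\eps]$ and reduces to $q$.
It gives a morphism of extensions
\[
\begin{array}{ccccccccc}
0&\to&E_0&\xrightarrow{\ \eps\ }&\E_v&\to&E_0&\to&0\\[2pt]
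&&\big\downarrow{\scriptstyle q}&&\big\downarrow&&\big\downarrow{\scriptstyle q}&&\\[2pt]
0&\to&F&\xrightarrow{\ \eps\ }&\F&\to&F&\to&0.
\end{array}
\]
If $\eta$ is the class of the bottom row, then $c\,(q\circ\xi)=\eta\circ q$ in $\Ext^1(E_0,F)$.
Composing with $\iota$ yields $c\,(q\circ\xi\circ\iota)=0$, so $c=0$ by Lemma \ref{lem:cyclic}(ii).
Hence $v$ is tangent to the fibre $\pi^{-1}(0)$.
By (F2) and the same lemma, the tangent space of this fibre is $\Hom(K,F)=0$.
This proves the claim.

Consequently, every point of $\pi^{-1}(0)$ is isolated in $R$, and $R\setminus\pi^{-1}(0)$ is closed in $R$.
Its image under $\pi$ is a closed subset of $T$ that does not contain $0$.
Once this subset is removed, $E_s$ is stable for all $s\neq0$.
Theorem \ref{thm:family} is proved.\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:moduli}

By Definition \ref{def:Ulrich}(b) and semicontinuity, the stable Ulrich bundles of rank $r$ form an open subscheme of the moduli space of stable sheaves with Hilbert polynomial $rp$.
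Since $Y$ contains $r$ pairwise disjoint lines, Theorem \ref{thm:family} shows that this subscheme is non-empty.

Let $E$ be any of its points, and let $l,m\subset Y$ be disjoint lines.
By the Lefschetz hyperplane theorem and Poincar\'e duality, the even rational cohomology of $Y$ is spanned by the powers of the hyperplane class.
Hence, by Hirzebruch--Riemann--Roch, the Hilbert polynomial of a sheaf on $Y$ determines its Chern character.
It follows that $\ch(E)=r\ch(\I_l)=r\ch(\I_m)$, and Lemma \ref{lem:arrow} gives
\[
\chi(E,E)=r^2\chi(\I_l,\I_m)=-r^2.
\]
Stability gives $\Hom(E,E)=\CC$, and Lemma \ref{lem:ext2} gives $\Ext^2(E,E)=\Ext^3(E,E)=0$.
Therefore $\dim\Ext^1(E,E)=r^2+1$, and by (F4) the moduli space is smooth of this dimension at $E$.\qed

\end{document}
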